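\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ImH}{\operatorname{Im}\mathbb H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\x}{{\bf x}}
\newcommand{\ii}{{\bf i}}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title[On the realization of Gauss map components]
{On the realization of Gauss map components of closed surfaces in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gauss map of an oriented surface in $\R^4$ has two components with values in the $2$-sphere. Domitrz, Hern\'andez-Mart\'inez and S\'anchez-Bringas proved that they are stable for a generic immersion of a closed surface. We determine all the maps that occur as a component. A smooth map $\phi$ from a closed, connected, oriented surface to the sphere occurs if and only if $\int\phi\,\sigma=0$ for some area form $\sigma$. In particular, it occurs whenever its image lies in no closed hemisphere. We also prove that all small deformations of a component are induced by deformations of the immersion, unless the component takes values in a great circle. It follows that every generic property of maps into the sphere, or of families of such maps, is generic for the components, and that every configuration of singularities is realized.
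\end{abstract}

\maketitle

\section{Introduction}

The Gauss map of a closed, oriented surface $M$ in $\R^3$ is a map between surfaces, so its singularities can be compared with those of arbitrary maps. Whitney \cite{Wh} showed that folds and cusps are the generic singularities of maps between surfaces, and Bleecker and Wilson \cite{BW} proved that a generic immersion has a stable Gauss map. Nevertheless, Gauss maps in $\R^3$ are special. They are onto, their degree is $\chi(M)/2$, and their Jacobian is positive somewhere.

For a surface in $\R^4$ the Gauss map is a pair $(g_1,g_2)$ of maps into the sphere. Up to a constant factor, their Jacobians are the sum and the difference of the Gaussian curvature $K$ and the normal curvature $K^N$ (see \cite{HO}). The main theorem of Domitrz, Hern\'andez-Mart\'inez and S\'anchez-Bringas \cite[Theorem 3]{DHS} states that three properties $(G_1)$, $(G_2)$, $(G_3)$, which together mean that $g_1$ and $g_2$ are stable, hold for an open and dense set of immersions. Its proof shows that the $3$-jet of a component depends submersively on the $4$-jet of the immersion. The theorem does not say which stable maps occur, nor does it cover other generic properties or families of immersions.

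In this paper we answer these questions by studying the assignment $\x\mapsto g_i(\x)$ itself. Our main result describes its image. For connected $M$, a smooth map $\phi:M\to S^2$ is the component $g_i$ of some immersion if and only if $\int_M\phi\,\sigma=0$ for some area form $\sigma$ (Theorem \ref{main}). Necessity is a standard consequence of Stokes' theorem. The content of the theorem is that there is no other obstruction, whatever the genus, the degree and the singularities. Next, we show that the assignment has a local section through $\x$ exactly when $g_i(\x)$ is not contained in a great circle, and we prove the same for compact families (Theorem \ref{lifting}). Consequently, every generic property of maps $M\to S^2$, with any number of parameters, is generic for both components (Corollary \ref{generic}). The theorem of \cite{DHS} is the case of stability, without parameters. We also obtain its converse: every stable map is equivalent to a component (Corollary \ref{all}). Finally, the regions where $K+K^N$ is positive and negative can be prescribed, with no cusps on the curve between them (Corollary \ref{signs}).

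The problem of prescribing the whole Gauss map was studied by Hoffman and Osserman \cite{HO} and by Weiner \cite{We}, and it leads to differential conditions on the map. For a single component, our starting point is the observation of Pedit and Pinkall \cite{PP} that a conformal immersion $f$ with $g_1=\phi$ solves the linear equation $*df=\phi\,df$. The closest existence result that we know comes from the quaternionic Riemann--Roch theorem \cite{FLPP}. It gives nonconstant solutions, possibly branched, when the degree of $\phi$ exceeds the genus of $M$. In lower degrees it gives nothing, and the complex structure has to be adapted to $\phi$.

We construct such a structure as follows. We choose an arc in $M$ along which $\phi$ is the tangent direction of a closed space curve, as in the classical description of tangent indicatrices (see \cite{F}). The preimage of this curve under the Hopf map is a sphere in $\R^4$, in analogy with the Hopf tori of \cite{P}. We glue this sphere to $M$, which solves the equation for a modification of $\phi$. Then we show that the modification is a limit of reparameterizations of $\phi$ in a sense that allows us to transfer the solution. Here the main tool is the Jacobian estimate of Coifman, Lions, Meyer and Semmes \cite{CLMS}. At each step the cokernel is removed by varying the complex structure, as in the theory of pseudoholomorphic curves \cite{MS}.

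Section 2 collects the quaternionic notation and the necessary condition. Section 3 deals with deformations of the complex structure and removes branch points. Section 4 contains the local models. We prove Theorem \ref{main} in Section 5. In Section 6 we prove Theorem \ref{lifting} and the corollaries, and we end with an example showing that Theorem \ref{main} does not extend to embeddings.

\section{Preliminaries}

Throughout, $M$ is a smooth, closed, connected, oriented surface. Charts, diffeomorphisms, area forms and complex structures on $M$ are smooth and compatible with the orientation. We write $H^1$ for the Sobolev space $W^{1,2}$, and linear means $\R$-linear.

\subsection{The Gauss map components}

We identify $\R^4$ with the quaternions $\HH$, and $\C$ with $\R+\R\ii$. Let $S^3\subset\HH$ and $S^2\subset\ImH$ be the unit spheres. As $a$ runs over $\ImH$, the forms $\omega_a(v,w)=\langle av,w\rangle$ are the self-dual $2$-forms on $\R^4$, and the forms $\langle va,w\rangle$ are the anti-self-dual ones. On a positive orthonormal tangent frame $(e_1,e_2)$ of an immersion $\x$, they take the values $\langle a,e_2\bar e_1\rangle$ and $\langle a,\bar e_1e_2\rangle$. So, after identifying each factor of the Grassmannian with $S^2$ by a similarity, we have
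\[
g_1(\x)=e_2\bar e_1,\qquad g_2(\x)=\bar e_1e_2 .
\]
Since $g_2(\x)=-g_1(\bar\x)$, it is enough to prove our results for $g_1$. For suitable orientations of the spheres, the Jacobian of $g_i$ is a positive constant times $K+(-1)^{i+1}K^N$ (\cite{HO}, \cite[Theorem 2]{DHS}).

\subsection{The linear equation}

Let $J$ be a complex structure on $M$, and put $*\alpha=\alpha\circ J$ for an $\HH$-valued $1$-form $\alpha$. Given a smooth map $\phi:M\to S^2$, we consider the equation
\begin{equation}\label{eq}
*df=\phi\,df,\qquad f:M\to\HH .
\end{equation}
In a holomorphic chart $x+\ii y$ it reads $f_y=\phi f_x$. Hence a solution whose differential has no zeros is an immersion with $g_1(f)=\phi$. Conversely, an immersion with $g_1=\phi$ solves (\ref{eq}) for the complex structure that it induces. If $f$ is a solution, so is $fc$ for $c\in\HH$. Where $\phi=\ii$, the solutions are the holomorphic maps into $\HH=\C\oplus\C{\bf j}$.

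\begin{defn}
A smooth map $\phi:M\to S^2$ is {\bf solvable} if (\ref{eq}) has a nonconstant solution for some complex structure $J$.
\end{defn}

Solvability is preserved by composition with diffeomorphisms of $M$, and by $\phi\mapsto q\phi\bar q$ for constant $q\in S^3$.

The formula $\pi\alpha=\frac12(\alpha+\phi*\alpha)$ defines a projection onto the rank $4$ bundle $W=\{\beta:*\beta=-\phi\beta\}$, with kernel $\{\alpha:*\alpha=\phi\alpha\}$. Thus (\ref{eq}) means $Df=0$, where
\[
D=\pi\circ d:H^1(M,\HH)\to L^2(W).
\]
The symbol $u\mapsto\frac12(\xi+\phi*\xi)u$ is injective for $\xi\neq0$. So $D$ is elliptic, hence Fredholm, and weak solutions are smooth. By the elliptic estimates, a family of solutions that is smooth as an $H^1$-valued function of finitely many parameters is jointly smooth, provided that $J$ and $\phi$ are.

For $\beta\in W$ and a form $\theta$ with $*\theta=\theta\phi$, we have
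\begin{equation}\label{pairing}
(\theta\wedge\beta)(\partial_x,\partial_y)=-2\,\theta(\partial_x)\,\phi\,\beta(\partial_x).
\end{equation}
Therefore every continuous functional on $L^2(W)$ has the form $\beta\mapsto\re\int\theta\wedge\beta$ for a unique $\theta\in L^2$ with $*\theta=\theta\phi$. Such a form satisfies $\theta\wedge\alpha=0$ for $\alpha\in\ker\pi$, so $\theta\wedge Du=\theta\wedge du$. It follows that the functional annihilates $D(C_c^\infty(\Omega,\HH))$, for an open set $\Omega$, if and only if $\theta$ is closed in $\Omega$.

We shall use the following standard facts.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Let $\alpha$ be a closed $L^2_{\rm loc}$ form on a connected open set, with $*\alpha=\phi\alpha$ or $*\alpha=\alpha\phi$. Then $\alpha$ is smooth, and either $\alpha=0$ or its zeros are isolated.
\item Near any point $p$, equation (\ref{eq}) has a solution $h$ with $h_x(p)=1$.
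\item If $f$ is a nonconstant solution on $M$, then the form $dA_f=|f_x|^2dx\wedge dy$ is positive outside a finite set and
\begin{equation}\label{flux}
\int_M\phi\,dA_f=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Conjugation reduces the second case to the first, with $-\phi$ in place of $\phi$. Locally $\alpha$ is the differential of a weak solution, so it is smooth. The function $b=\alpha(\partial_x)$ satisfies $b_x+\phi b_y=\phi\phi_xb$. By the Carleman similarity principle \cite[Section 2.3]{MS}, near a zero such a function is the product of a holomorphic map and a continuous invertible matrix. This gives the claim.

(2) In a chart centred at $p$, consider $\partial_y-\phi(\varepsilon z)\partial_x:C^{1,1/2}\to C^{0,1/2}$ on the closed unit disc. As $\varepsilon\to0$, it converges in norm to a constant Cauchy--Riemann operator, which has a bounded right inverse. So its kernel contains an element close to $x+\phi(0)y$. We rescale this element and multiply it on the right by a constant.

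(3) The first claim follows from (1). Moreover, $f^*\omega_a=\langle a,\phi\rangle\,dA_f$ and $\omega_a$ is exact.
\end{proof}

\subsection{Balanced maps}

Let $N$ be $M$ or $[0,1]$. For a smooth map $\phi:N\to S^2$, we denote by $\Pi_\phi\subset\ImH$ the linear span of its image.

\begin{defn}
The map $\phi$ is {\bf balanced} if $\int_N\phi\,\sigma=0$ for some smooth positive form $\sigma$ of top degree.
\end{defn}

\begin{lemma}\label{convex}
The following conditions are equivalent.
\begin{enumerate}
\item The map $\phi$ is balanced.
\item If a closed hemisphere contains $\phi(N)$, then its boundary contains $\phi(N)$.
\item The convex hull of $\phi(N)$ is a neighbourhood of $0$ in $\Pi_\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (2) says that $\langle a,\phi\rangle$ changes sign for each $a\in\Pi_\phi\setminus\{0\}$. This follows from (1), and it is equivalent to (3) by the separation theorem. If it holds and $\sigma_0$ is a positive form, then $a\mapsto\int e^{\langle a,\phi\rangle}\sigma_0$ tends to infinity as $a\to\infty$ in $\Pi_\phi$. At a minimum we get $\int\phi\,e^{\langle a,\phi\rangle}\sigma_0=0$.
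\end{proof}

\section{Deformations of the complex structure}

The results of this section rest on the following rigidity property. Geometrically, a nonconstant map $\eta$ as below would parameterize a cone with normal $\pm\phi$, and the normal of a cone is constant along its rulings.

\begin{lemma}\label{cone}
Let $\Omega$ be a connected Riemann surface, and let $\phi:\Omega\to S^2$ be a smooth map with uncountably many nonempty compact fibres. If a smooth map $\eta:\Omega\to\ImH$ satisfies $\langle\eta,\phi\rangle=0$ and $*d\eta=d\eta\,\phi$, then it is constant.
\end{lemma}

\begin{proof}
Suppose that $\eta$ is not constant. The real part of the equation gives $\langle d\eta,\phi\rangle=0$. By Lemma \ref{basic} the zeros of $d\eta$ are isolated. At any other point, $d\eta$ is an isomorphism onto the plane $\phi^\perp\subset\ImH$. Hence the open set $\Omega'=\{d\eta\ne0,\ \eta\neq0\}$ has countable complement, and it carries a vector field $V$ with $d\eta(V)=\eta$.

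Differentiating $\langle\eta,\phi\rangle=0$ gives $\langle\eta,d\phi\rangle=0$. The exterior derivative of $\langle d\eta,\phi\rangle=0$ then gives, for each tangent vector $U$,
\[
\langle d\eta(U),d\phi(V)\rangle=\langle d\eta(V),d\phi(U)\rangle=\langle\eta,d\phi(U)\rangle=0 .
\]
So $d\phi(V)=0$, and the local flow of $V$ preserves the fibres of $\phi$. Some nonempty compact fibre lies in $\Omega'$, and $|\eta|$ attains a maximum on it. This contradicts $V|\eta|^2=2|\eta|^2>0$.
\end{proof}

Now fix $J$, $\phi$ and a nonconstant solution $f$ of (\ref{eq}) on $M$. Put $\Pi=\Pi_\phi$, and let $\Pi^\perp$ be its orthogonal complement in $\ImH$. We call a connected open set $\Omega\subset M$ {\it admissible} if $\phi(\Omega)$ spans $\Pi$ and $\Omega$ contains uncountably many nonempty fibres of $\phi$. By (\ref{flux}) the map $\phi$ is not constant, so $M$ itself is admissible.

Let $\Omega$ be admissible, and let $Y\subset L^2(W)$ consist of the sections that vanish outside $\Omega$. Let $X$ be a closed subspace of finite codimension in $D^{-1}(Y)$ that contains $f$ and $C_c^\infty(\Omega,\HH)$. Choose a nonzero function $\nu\geq0$ in $C_c^\infty(\Omega)$. For
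\[
\lambda=(\zeta,a)\in C_c^\infty(\Omega,\operatorname{End}TM)\times\Pi^\perp
\]
we define
\[
J_\lambda=e^\zeta Je^{-\zeta},\qquad
\phi_\lambda=\frac{\phi+\nu a}{|\phi+\nu a|},\qquad
B_\lambda\alpha=\tfrac12\,\pi(\alpha+\phi_\lambda\,\alpha\circ J_\lambda).
\]
If $\lambda$ is uniformly small, then $\pi$ is injective on the bundle $W$ of the pair $(J_\lambda,\phi_\lambda)$. In that case $B_\lambda\alpha=0$ is equivalent to $\alpha\circ J_\lambda=\phi_\lambda\alpha$.

The parameter $a$ is present only when $\phi$ takes values in a great circle. It will always turn out to be zero, for the following reason.

\begin{lemma}\label{azero}
Let $\psi:M\to S^2\cap\Pi$ be smooth, let $a\in\Pi^\perp$, and let $\nu\geq0$ be a nonzero smooth function. If $(\psi+\nu a)/|\psi+\nu a|$ is solvable, then $a=0$.
\end{lemma}

\begin{proof}
Take the inner product of (\ref{flux}) with $a$.
\end{proof}

\begin{prop}\label{submersion}
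There is a finite-dimensional space $Z$ of parameters $\lambda$ such that the smooth map
\[
X\times Z\to Y,\qquad (u,\lambda)\mapsto B_\lambda\,du,
\]
is a submersion at $(f,0)$.

Moreover, let $T_n$ be bounded linear operators from $X$ to the space of $L^2$ forms that vanish outside $\Omega$, with $\|T_n\|\to0$. Then for large $n$ there are $(u_n,\lambda_n)\in X\times Z$, converging to $(f,0)$, such that $\alpha_n=du_n+T_nu_n$ satisfies $\alpha_n\circ J_{\lambda_n}=\phi_{\lambda_n}\alpha_n$.
\end{prop}

\begin{proof}
The map takes values in $Y$ because $B_\lambda=\pi$ outside $\Omega$. Its derivative at $(f,0)$ is
\begin{equation}\label{derivative}
(u,\zeta,a)\mapsto Du+\tfrac12\,\pi\big(\phi\,df\circ[\zeta,J]+\nu a*df\big).
\end{equation}
Since $D$ is Fredholm, $D(X)$ is closed and of finite codimension in $Y$. So it suffices to show that a functional on $Y$ which annihilates (\ref{derivative}) for all $(u,\zeta,a)$ is zero. Such a functional is given by a closed form $\theta$ on $\Omega$ with $*\theta=\theta\phi$, and $\theta$ is smooth by Lemma \ref{basic}.

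Every compactly supported $J$-antilinear endomorphism $A$ equals $[\zeta,J]$ for $\zeta=\frac12JA$. Hence $\re(\theta\wedge\phi\,df\circ A)=0$ at each point, for every antilinear $A$. The form $\phi\,df\circ A$ lies in $W$. Put $c=\theta(\partial_x)$. By (\ref{pairing}), the choices $A\partial_x=\partial_x$ and $A\partial_x=\partial_y$ give
\[
\re(cf_x)=\re(c\phi f_x)=0 .
\]
Let $\Omega_0$ be the complement in $\Omega$ of the finitely many zeros of $df$. On $\Omega_0$ the quaternion $\eta=\bar cf_x^{-1}$ is orthogonal to $1$ and to $\phi$. So it is imaginary and anticommutes with $\phi$. Since $\bar\theta(\partial_y)=-\phi\eta f_x=\eta f_y$, we get $\bar\theta=\eta\,df$. In particular, $\eta$ does not depend on the chart.

The equation $d\theta=0$ now reads $(\eta_x\phi-\eta_y)f_x=0$, that is, $*d\eta=d\eta\,\phi$. By Lemma \ref{cone}, applied on $\Omega_0$, the map $\eta$ is a constant. It belongs to $\Pi^\perp$, so we may take $a=\eta$ in (\ref{derivative}). The form $\eta*df$ lies in $W$, and (\ref{pairing}) yields
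\[
0=\re\int_\Omega\theta\wedge\nu\eta*df=-2|\eta|^2\int_\Omega\nu\,dA_f .
\]
Therefore $\eta=0$ and $\theta=0$.

The last assertion is the implicit function theorem for the smooth map $(u,\lambda,T)\mapsto B_\lambda(du+Tu)$ at $(f,0,0)$.
\end{proof}

As a first application, we remove branch points without changing $\phi$.

\begin{prop}\label{unbranch}
Every solvable map $\phi$ is the component $g_1$ of an immersion.
\end{prop}

\begin{proof}
Let $f$ be a nonconstant solution, and let $p_1,\dots,p_r$ be the zeros of $df$. Let $\Omega$ be the complement of small disjoint closed coordinate discs centred at these points. If the discs are small enough, then $\Omega$ is admissible. Indeed, $\Pi$ is spanned by the values of $\phi$ at finitely many points different from the $p_l$. Also, the images of the discs avoid a neighbourhood of some point of $\phi(M)$, and this neighbourhood contains uncountably many points of the connected set $\phi(M)$.

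After shrinking the discs, Lemma \ref{basic} gives smooth maps $h_l:M\to\HH$ that solve (\ref{eq}) on the $l$-th disc, vanish on the other discs, and satisfy $(h_l)_x(p_l)=1$. The elements of $D^{-1}(Y)$ are solutions inside the discs, so by the interior estimates
\[
X=\{u\in D^{-1}(Y):u_x(p_l)=0\ \text{for all }l\}
\]
is closed and of finite codimension. By Proposition \ref{submersion} and the implicit function theorem, for small $c\in\HH^r$ there are $(u_c,\lambda_c)\in X\times Z$, smooth in $c$ and equal to $(f,0)$ at $c=0$, such that
\[
f_c=u_c+\sum_l h_lc_l
\]
satisfies $B_{\lambda_c}df_c=0$. Lemma \ref{azero} shows that $\phi_{\lambda_c}=\phi$.

The smooth map $(c,p)\mapsto(f_c)_x(p)\in\HH$ takes the value $c_l$ at $(c,p_l)$, so it is a submersion near $(0,p_l)$. There its zero set has dimension $4r-2$, and the projection of this set to $\HH^r$ has measure zero. Away from the points $p_l$ we have $df_c\neq0$ for small $c$. Thus $df_c$ has no zeros for almost every small $c$.
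\end{proof}

The second application is that solvability survives certain perturbations which need not be uniformly small. For a function $b$ on $\R^2$ (or on $\R$), let $\|b\|_{\BMO}$ be the supremum, over all squares (or intervals), of the mean deviation of $b$ from its mean value. The theorem of \cite{CLMS} on Jacobians, together with Fefferman's duality theorem \cite{FS}, gives
\begin{equation}\label{clms}
\Big|\int_{\R^2}b\,dh\wedge du\Big|\le C\,\|b\|_{\BMO}\|dh\|_{L^2}\|du\|_{L^2}
\end{equation}
for real functions $b\in C_c^\infty(\R^2)$ and $h,u\in H^1(\R^2)$.

\begin{prop}\label{stable}
Let $\phi$ be solvable, and let $q_n:M\to S^3$ be smooth maps whose values commute with $\Pi_\phi^\perp$. Assume one of the following conditions.
\begin{itemize}
\item[(a)] $q_n\to1$ uniformly.
\item[(b)] The maps $q_n-1$ are supported in the interior of a fixed closed coordinate rectangle $R$, and their extensions by zero to $\R^2$ tend to $0$ in $\BMO$.
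\end{itemize}
Then $q_n\phi\bar q_n$ is solvable for large $n$.
\end{prop}

\begin{proof}
Fix $J$ and a nonconstant solution $f$. Let $P$ be the orthogonal projection of the space of $L^2$ forms onto its closed subspace $d(H^1(M,\HH))$. Define
\[
T_nu=-\bar q_n(1-P)(q_n\,du).
\]
A form $\beta$ is orthogonal to the exact forms if and only if $*\bar\beta$ is closed. Also, $\int\theta\wedge du=0$ for closed $\theta$. Therefore
\[
\|T_nu\|_{L^2}=\sup\Big\{\re\int_M\theta\wedge(q_n-1)\,du\ :\ d\theta=0,\ \|\theta\|_{L^2}\le1\Big\}.
\]
In case (a), it is clear that $\|T_n\|\to0$. In case (b), the restrictions of $\theta$ and $du$ to $R$ are differentials of maps in $H^1(R)$ with mean zero. These maps extend to $H^1(\R^2)$ with norms at most $C\|\theta\|_{L^2}$ and $C\|du\|_{L^2}$. Applying (\ref{clms}) to the real components, we again get $\|T_n\|\to0$.

We apply Proposition \ref{submersion} with $\Omega=M$ and $X=H^1(M,\HH)$, and write $\lambda_n=(\zeta_n,a_n)$. The form $q_n\alpha_n=P(q_n\,du_n)$ is exact, say equal to $dF_n$. It is nonzero for large $n$, since $\alpha_n\to df$. The map $F_n$ solves (\ref{eq}) for $J_{\lambda_n}$ and
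\[
q_n\phi_{\lambda_n}\bar q_n=\frac{q_n\phi\bar q_n+\nu a_n}{|q_n\phi\bar q_n+\nu a_n|}.
\]
Since $q_n\phi\bar q_n$ takes values in $\Pi_\phi$, Lemma \ref{azero} gives $a_n=0$.
\end{proof}

\section{Local models of the Gauss map components}

We now show that a map is solvable as soon as it has a suitable form in one chart.

\begin{defn}
A smooth map $\gamma:\R\to S^2$ is a {\bf closing path} if it is constant on $(-\infty,\delta]$ and on $[1-\delta,\infty)$ for some $\delta>0$, and there is a smooth function $\mu>0$ on $[0,1]$ such that the curve
\[
\Gamma(\tau)=\int_0^\tau\mu\gamma,\qquad 0\le\tau\le1,
\]
vanishes exactly at $\tau=0$ and $\tau=1$.
\end{defn}

\begin{lemma}\label{sphere}
Let $\gamma$ be a closing path and $k\geq1$ an integer. There is an increasing diffeomorphism $\tau:(0,\infty)\to(0,1)$, with $\tau(1)=1-\delta$, such that for the map
\[
\phi_0(w)=\gamma(\tau(|w|))
\]
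on the Riemann sphere $\hat\C$, equation (\ref{eq}) has a nonconstant solution $f_0$ with $f_0(w)=O(|w|^{-k})$ at infinity.
\end{lemma}

\begin{proof}
Define $s(\tau)$ by $ds/d\tau=\mu/(2k|\Gamma|)$ and $s(1-\delta)=0$. The derivative of $|\Gamma|$ is $\mu$ near $\tau=0$ and $-\mu$ near $\tau=1$. So $s$ maps $(0,1)$ diffeomorphically onto $\R$, and $|\Gamma|$ is a constant multiple of $e^{-2k|s|}$ near each end. We write $w=e^{s+\ii t}$, which defines $\tau(|w|)$. The map $\phi_0$ is constant near $0$ and near $\infty$, so it is smooth on $\hat\C$.

Regard $\gamma$ and $\Gamma$ as functions of $s$. Then $\Gamma'=2k|\Gamma|\gamma$. Let $u:\R\to\HH$ solve the linear equation $u'=-k\gamma u\ii$, with $u\ii\bar u=\Gamma$ at $s=0$. We have
\[
(u\ii\bar u)'=2k|u|^2\gamma=2k|u\ii\bar u|\gamma,
\]
so $u\ii\bar u=\Gamma$ everywhere, by uniqueness. The map $f_0=u(s)e^{\ii kt}$ satisfies
\[
\partial_tf_0=ku\ii e^{\ii kt}=\gamma\,\partial_sf_0,\qquad |f_0|^2=|\Gamma| .
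\]
Near $0$ and $\infty$ it is bounded, and holomorphic for a constant complex structure on $\HH$. Hence it extends smoothly to $\hat\C$, and it has the stated decay.
\end{proof}

\begin{prop}\label{glue}
Let $\phi:M\to S^2$ be smooth, and let $\gamma$ be a closing path with $\Pi_\gamma=\Pi_\phi$. If $\phi(z)=\gamma(|z|^2)$ on a coordinate disc $\{|z|\le2\}$, then $\phi$ is solvable.
\end{prop}

\begin{proof}
We may assume that $\gamma(1)=\ii$. Choose a complex structure $J$ on $M$ for which $z$ is holomorphic on the disc, and let $p$ be the centre of the disc. Let $\phi'$ be the smooth map equal to $\ii$ on the disc and to $\phi$ elsewhere. Let $D'$ and $W'$ correspond to $(J,\phi')$. Fix a real function $\kappa\in C_c^\infty(\{|z|<2\})$ equal to $1$ for $|z|\le1$, and put $A=\{1\le|z|\le2\}$.

{\it Step 1.} We claim that there are an integer $m\geq1$ and a constant $C$ with the following property. For each $\beta\in L^2(W')$ supported in $A$ there is $v\in H^1_{\rm loc}(M\setminus\{p\},\HH)$, depending linearly on $\beta$, such that
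\begin{equation}\label{outer}
D'v=\beta,\qquad |v(z)|\le C\|\beta\|_{L^2}|z|^{-m}\quad\text{for }0<|z|\le\tfrac12 .
\end{equation}

For $n\geq1$ and $a\in\HH$, the form $\beta_{n,a}=D'(\kappa z^{-n}a)$, computed on $M\setminus\{p\}$, is supported in $A$. These forms span the cokernel of $D'$. Indeed, a functional that annihilates the image of $D'$ is given by a closed form $\theta$ on $M$ with $*\theta=\theta\phi'$. On the disc we have $\theta=\sum_{l\geq0}c_lz^l\,dz$ with $c_l\in\HH$, and Stokes' theorem gives
\[
\re\int_M\theta\wedge\beta_{n,a}=\re\oint_{|z|=1}\theta\,z^{-n}a=2\pi\re(c_{n-1}\ii a).
\]
If all these numbers vanish, then $\theta=0$ on the disc, and $\theta=0$ on $M$ by Lemma \ref{basic}.

The cokernel has finite dimension, so the forms with $n\le m$ span it for some $m$. Thus $\beta=D'v_0+\sum_{n\le m}\beta_{n,a_n}$, where $v_0\in H^1$ and $a_n\in\HH$ are bounded linear functions of $\beta$. The map $v_0$ is holomorphic for $|z|<1$. Hence $v=v_0+\kappa\sum_{n\le m}z^{-n}a_n$ satisfies (\ref{outer}).

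{\it Step 2.} Take $\phi_0$ and $f_0$ from Lemma \ref{sphere}, with $k=m+1$. Note that $\phi_0=\ii$ for $|w|\geq1$. For $0<\varepsilon<\frac16$, let $\phi^\varepsilon$ be equal to $\phi_0(z/\varepsilon)$ on the disc and to $\phi$ elsewhere. Consider the function $r\mapsto\sqrt{\tau(r/\varepsilon)}$ on the compact interval where $\delta\le\tau(r/\varepsilon)\le1-\delta$. It extends to a diffeomorphism of $[0,2]$ that is linear near $0$ and is the identity near $2$. The corresponding radial diffeomorphism $\Psi$ of $M$ satisfies $\phi^\varepsilon=\phi\circ\Psi$. So it suffices to prove that some $\phi^\varepsilon$ is solvable.

We use the setting of Proposition \ref{submersion} on the surface $\hat\C$, for $\phi_0$ and $f_0$. The disc $\Omega=\{|w|<2\}$ is admissible, and we take
\[
X=\{u\in H^1(\hat\C,\HH):u\text{ is holomorphic for }|w|>2,\ u=O(|w|^{-m-1})\}.
\]
For $u\in X$, the maximum principle gives $|u(w)|\le C\|u\|_{H^1}|w|^{-m-1}$ for $|w|\geq3$. Consider the map $\kappa(z)u(z/\varepsilon)$ on $M\setminus\{|z|\le2\varepsilon\}$. Its image under $D'$ is a form $\beta_u$ supported in $A$, and
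\[
\|\beta_u\|_{L^2}\le C\varepsilon^{m+1}\|u\|_{H^1}.
\]
Let $v_u$ be given by Step 1 for $\beta=-\beta_u$. On $\frac12\le|w|\le3$, the map $v_u(\varepsilon w)$ is holomorphic and bounded by $C\varepsilon\|u\|_{H^1}$. Define
\[
T_\varepsilon u=d\big((1-\kappa(w))\,v_u(\varepsilon w)\big)\ \text{ on }\Omega,\qquad T_\varepsilon u=0\ \text{ outside }\Omega .
\]
By the Cauchy estimates, $\|T_\varepsilon\|\le C\varepsilon$.

{\it Step 3.} For some small $\varepsilon$, Proposition \ref{submersion} gives $(u,\lambda)$ close to $(f_0,0)$ with $B_\lambda(du+T_\varepsilon u)=0$. Define $F\in H^1(M,\HH)$ by
\[
F=\kappa(z)\,u(z/\varepsilon)+(1-\kappa(z/\varepsilon))\,v_u ,
\]
where $\kappa(z)$ and $\kappa(z/\varepsilon)$ are extended by zero outside the disc. On $\{|z|<2\varepsilon\}$ we have $dF=du+T_\varepsilon u$ in the coordinate $w=z/\varepsilon$. Outside $\{|z|\le2\varepsilon\}$ we have $D'F=0$.

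The deformation given by $\lambda=(\zeta,a)$ has compact support in $\Omega$, so we can transfer it to $M$ by $z=\varepsilon w$. Then $F$ solves (\ref{eq}) on $M$ for a smooth complex structure and for the map $(\phi^\varepsilon+\nu a)/|\phi^\varepsilon+\nu a|$. It is not constant, because on $\{|w|<1\}$ it equals $u$, which is close to $f_0$. By Lemma \ref{azero} we have $a=0$, so $\phi^\varepsilon$ is solvable.
\end{proof}

The next proposition replaces the concentric circles of Proposition \ref{glue} by parallel segments. This is where the BMO estimate is needed.

\begin{prop}\label{strip}
Let $\phi:M\to S^2$ be smooth, and let $\gamma$ be a closing path with $\Pi_\gamma=\Pi_\phi$. If $\phi(x,y)=\gamma(x)$ on a coordinate rectangle $R=[-2,10]\times[-3,3]$, then $\phi$ is solvable.
\end{prop}

\begin{proof}
We first change the function $x$ by creating a local minimum. Then we remove all critical points by digging a thin trench along $y=0$.

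{\it Step 1.} Let $r$ be the distance to $(7,0)$. Let $\rho(r)$ be smooth and nonincreasing, equal to $1$ for $r\le1$ and to $0$ for $r\geq2$. On $\R^2$ we put
\[
h=\rho r^2+(1-\rho)x .
\]
For $r\le2$ we have $x>r^2$, so $h\geq r^2$, with equality for $r\le1$. Therefore $\gamma\circ h=\gamma(r^2)$ for $r\le2$. By Proposition \ref{glue}, the map $\tilde\phi$ equal to $\gamma\circ h$ on $R$ and to $\phi$ elsewhere is solvable. Observe that
\[
h_y=y\big(2\rho+r^{-1}\rho'\,(r^2-x)\big).
\]
So $yh_y>0$ where $y\neq0$ and $\rho>0$, while $dh=dx$ where $\rho=0$.

{\it Step 2.} Choose a smooth function $\xi$ on $\R$ such that $\xi'>0$, $\xi(x)\le x$, $\xi(9)\le0$, and $\xi(x)=x$ outside a compact subset of $(-2,10)$. Then $c(x)=h(x,0)-\xi(x)$ is nonnegative and has compact support in $(-2,10)$. Let $\vartheta:(-\infty,2]\to[0,1]$ be smooth, with $\vartheta=0$ on $(-\infty,1]$, $\vartheta'>0$ on $(1,2]$ and $\vartheta(2)=1$. We define
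\[
b_n(y)=\vartheta\Big(-\frac1n\log(y^2+e^{-2n})\Big),\qquad h_n=h-b_n(y)c(x).
\]
The function $b_n$ is supported in $|y|\le e^{-n/2}$. It satisfies $b_n(0)=1$, and $yb_n'<0$ where $y\neq0$ and $b_n>0$. The function $\log(1+y^2)$ belongs to $\BMO$, the $\BMO$ norm is invariant under dilations, and $\vartheta$ is Lipschitz. Hence
\begin{equation}\label{bn}
\|b_n\|_{\BMO}\le C/n .
\end{equation}

The function $h_n$ has no critical points. Indeed, on $y=0$ we have $\partial_xh_n=\xi'>0$. For $y\neq0$, the expression $y\,\partial_yh_n=yh_y-yb_n'c$ is a sum of two nonnegative terms. If both vanish, then $\rho=0$, and either $b_n=0$ or $c=c'=0$. In that case $\partial_xh_n=1$.

{\it Step 3.} We claim that $h_n=x\circ\Psi_n$ for a diffeomorphism $\Psi_n$ of $R$ equal to the identity near $\partial R$. The vector field $(-\partial_yh_n,\partial_xh_n)$ has no zeros, preserves $h_n$, and equals $\partial_y$ near $\partial R$. By the Poincar\'e--Bendixson theorem, no half-orbit stays in $R$. So each orbit in $R$ runs from $(x,-3)$ to $(x,3)$, where $x$ is the value of $h_n$ on it, in a time $L(x)$ that is smooth in $x$. Let $t$ be the time measured from the lower side. Then $(h_n,t)$ is a diffeomorphism from $R$ onto $\{-2\le x\le10,\ 0\le t\le L(x)\}$. To obtain $\Psi_n$, we reparameterize the intervals $[0,L(x)]$ by $[-3,3]$, smoothly in $x$, using translations near the boundary of this region.

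Extend $\Psi_n$ to $M$ by the identity. Then $\phi\circ\Psi_n$ equals $\gamma\circ h_n$ on $R$ and $\phi$ elsewhere.

{\it Step 4.} Let $Q:\R\to S^3$ solve $Q'=\frac12(\gamma\times\gamma')Q$ with $Q(0)=1$. Then $\gamma=Q\gamma(0)\bar Q$, since both sides solve $\omega'=(\gamma\times\gamma')\times\omega$. If $\Pi_\gamma$ is a plane, then $Q$ takes values in the commutative algebra $\R+\Pi_\gamma^\perp$. The map
\[
G(x,y,b)=Q\big(h(x,y)-b\,c(x)\big)\,\overline{Q(h(x,y))}
\]
is Lipschitz on $\R^2\times[0,1]$, and $G(x,y,0)=1$. Put $q_n=G(x,y,b_n(y))$. Then $q_n-1$ is supported in the interior of $R$, the values of $q_n$ commute with $\Pi_\gamma^\perp$, and
\[
\phi\circ\Psi_n=q_n\tilde\phi\bar q_n .
\]
Consider a square of side $\ell$. By (\ref{bn}), the mean deviation of $q_n$ on it is at most $C(\ell+1/n)$. Comparing $q_n$ with the constant $1$, we see that it is also at most $Ce^{-n/2}/\ell$. We use the first bound for $\ell\le1/n$ and the second one otherwise, and obtain $\|q_n-1\|_{\BMO}\to0$. By Proposition \ref{stable}, $\phi\circ\Psi_n$ is solvable for large $n$. Hence $\phi$ is solvable.
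\end{proof}

\section{Realization of the components of the Gauss map}

We can now prove our main result.

\begin{thm}\label{main}
Let $M$ be a closed, connected, oriented surface, let $\phi:M\to S^2$ be a smooth map, and let $i=1$ or $2$. There is an immersion $\x:M\to\R^4$ with $g_i(\x)=\phi$ if and only if $\phi$ is balanced. In particular, such an immersion exists whenever $\phi(M)$ is not contained in a closed hemisphere.
\end{thm}

\begin{proof}
We take $i=1$. The condition is necessary by (\ref{flux}), and the last sentence follows from Lemma \ref{convex}. Let $\phi$ be balanced, and put $\Pi=\Pi_\phi$. By Proposition \ref{unbranch}, it suffices to show that $\phi$ is solvable.

{\it Step 1. A closing path.} Choose points $p_0,\dots,p_r\in M$, with $r$ as small as possible, such that the vectors $a_l=\phi(p_l)$ satisfy $\sum t_la_l=0$ for some $t_l>0$. By minimality these points are distinct, and the polygonal path from $0$ with successive sides $t_0a_0,\dots,t_ra_r$ meets $0$ only at its two ends. By Lemma \ref{convex}, we can enlarge $\{p_0,\dots,p_r\}$ to a finite set $E$ such that the convex hull of $\phi(E)$ is a neighbourhood of $0$ in $\Pi$.

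Take a chart $(x,y)$ onto $\R^2$ in which $E$ lies on the $x$-axis, the points $p_l=(x_l,0)$ are in increasing order, and $p_0$ and $p_r$ are the first and the last points of $E$. Choose disjoint nondegenerate closed intervals $I_0,\dots,I_r\subset[0,1]$, in increasing order, with $I_0=[0,\delta]$ and $I_r=[1-\delta,1]$. Let $\xi_1:\R\to\R$ be smooth, nondecreasing, and equal to the identity outside a compact set, with
\[
\xi_1=x_l\text{ on }I_l,\qquad \xi_1=x_0\text{ on }[-2,0],\qquad \xi_1=x_r\text{ on }[1,10].
\]
Put $\gamma(x)=\phi(\xi_1(x),0)$ for $0\le x\le1$, and extend $\gamma$ to $\R$ by constants.

The image of $\gamma$ contains $\phi(E)$. Hence $\Pi_\gamma=\Pi$, and Lemma \ref{convex} gives a smooth function $\mu_0>0$ with $\int_0^1\mu_0\gamma=0$. Let $\mu_1\geq0$ be smooth and supported in $\bigcup I_l$, with $\int_{I_l}\mu_1=t_l$. For $\mu=\mu_0+L\mu_1$ with $L>0$, the curve $\Gamma(\tau)=\int_0^\tau\mu\gamma$ vanishes at $0$ and $1$. It is a positive multiple of $a_0$ on $(0,\delta]$, and a negative multiple of $a_r$ on $[1-\delta,1)$. For $\tau\in[\delta,1-\delta]$, the point $\int_0^\tau\mu_1\gamma$ lies in a compact part of the polygonal path that avoids $0$. So $\Gamma\neq0$ on this interval if $L$ is large. Thus $\gamma$ is a closing path.

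{\it Step 2. Reduction to the local model.} Let $\xi_2:\R\to\R$ be smooth and nondecreasing, equal to $0$ on $[-3,3]$ and to the identity outside a compact set. Let $\kappa:\R\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[-3,10]$. For $0\le s\le1$ put $\Psi_s=\Psi_s'\circ\Psi_s''$, where
\begin{align*}
\Psi'_s(x,y)&=\big(x+s\kappa(y)(\xi_1(x)-x),\ y\big),\\
\Psi''_s(x,y)&=\big(x,\ y+s\kappa(x)(\xi_2(y)-y)\big).
\end{align*}
These maps extend by the identity to $M$, and they are diffeomorphisms for $s<1$. Put $\phi_s=\phi\circ\Psi_s$. On $[-2,10]\times[-3,3]$ we have $\phi_1(x,y)=\gamma(x)$, and $\Pi_{\phi_1}=\Pi$. By Proposition \ref{strip}, $\phi_1$ is solvable.

For $s$ close to $1$, the map $q_s=(1-\phi_s\phi_1)/|1-\phi_s\phi_1|$ is defined and satisfies $\phi_s=q_s\phi_1\bar q_s$. It tends uniformly to $1$ as $s\to1$. If $\Pi$ is a plane, it takes values in $\R+\Pi^\perp$. By Proposition \ref{stable}, $\phi_s$ is solvable for some $s<1$. Since $\Psi_s$ is a diffeomorphism, $\phi$ is solvable.
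\end{proof}

\section{Generic properties and singularities of the components}

Let $\Lambda$ be a compact manifold, possibly with boundary and possibly a single point. Let $I_\Lambda(M,\R^4)\subset C^\infty(\Lambda\times M,\R^4)$ be the open set of families $\x=(\x_t)_{t\in\Lambda}$ of immersions. The components of the Gauss map define maps
\[
g_i:I_\Lambda(M,\R^4)\to C^\infty(\Lambda\times M,S^2),\qquad i=1,2,
\]
which are continuous in the $C^\infty$ topologies.

\begin{thm}\label{lifting}
For $\x\in I_\Lambda(M,\R^4)$ and $i=1$ or $2$, the following conditions are equivalent.
\begin{enumerate}
\item None of the maps $g_i(\x_t)$ has its image in a great circle.
\item There are a neighbourhood $\mathcal U$ of $g_i(\x)$ and a continuous map $\mathcal S:\mathcal U\to I_\Lambda(M,\R^4)$ such that $g_i\circ\mathcal S=\mathrm{id}$ and $\mathcal S(g_i(\x))=\x$.
\item The image of $g_i$ is a neighbourhood of $g_i(\x)$.
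\end{enumerate}
\end{thm}

\begin{proof}
We take $i=1$ and write $\phi_t=g_1(\x_t)$. Clearly (2) implies (3). If $\phi_{t_0}$ is orthogonal to a vector $a\neq0$, then $(\phi_{t_0}+\varepsilon a)/|\phi_{t_0}+\varepsilon a|$ is not balanced for $\varepsilon\neq0$. So the families $(\phi_t+\varepsilon a)/|\phi_t+\varepsilon a|$, for small $\varepsilon\neq0$, are not in the image of $g_1$. Thus (3) implies (1).

Assume (1), so that $\Pi_{\phi_t}^\perp=0$ for all $t$. Let $J_t$ be the complex structure induced by $\x_t$, and let $\pi_t$ and $W_t$ correspond to $(J_t,\phi_t)$. The spaces $Y_t=L^2(W_t)$ are the images of a smooth family of projections, so they form a smooth Hilbert bundle over $\Lambda$. For $u\in H^1(M,\HH)$, $\zeta\in C^\infty(M,\operatorname{End}TM)$ and $\psi\in C^0(M,\ImH)$, put
\[
\Phi_t(u,\zeta,\psi)=\tfrac12\,\pi_t\big(d(\x_t+u)+\psi\,d(\x_t+u)\circ e^\zeta J_te^{-\zeta}\big)\in Y_t .
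\]
Let $L_t$ be the derivative of $\Phi_t$ with respect to $(u,\zeta)$ at $(0,0,\phi_t)$. By Proposition \ref{submersion}, with $\Omega=M$, the operator $L_t$ maps $H^1\times Z$ onto $Y_t$ for some finite-dimensional space $Z$. Surjectivity is an open condition and $\Lambda$ is compact, so a single space $Z$ works for all $t$. Then $S_t=L_t^*(L_tL_t^*)^{-1}$ is a smooth family of right inverses.

The derivative of $y\mapsto\Phi_t(S_ty,\phi_t)$ at $y=0$ is the identity of $Y_t$. By the implicit function theorem, there is $\delta>0$ such that for $\|\psi-\phi_t\|_{C^0}<\delta$ the equation $\Phi_t(S_ty,\psi)=0$ has a unique small solution $y(t,\psi)$. It is smooth in $(t,\psi)$, and $y(t,\phi_t)=0$.

Given a smooth family $\psi_t:M\to S^2$ close to $(\phi_t)$, put
\[
(u_t,\zeta_t)=S_t\,y(t,\psi_t),\qquad \mathcal S(\psi)_t=\x_t+u_t .
\]
This map solves (\ref{eq}) for $\psi_t$ and the complex structure $e^{\zeta_t}J_te^{-\zeta_t}$. The map $t\mapsto(u_t,\zeta_t)\in H^1\times Z$ is smooth, and together with all its derivatives it depends continuously on the family $\psi$. By the elliptic estimates, applied to the equation and to its derivatives in $t$, the family $\mathcal S(\psi)$ is smooth and depends continuously on $\psi$ in the $C^\infty$ topology. For $\psi$ near $g_1(\x)$ it therefore consists of immersions, and $g_1(\mathcal S(\psi))=\psi$.
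\end{proof}

\begin{cor}\label{generic}
Let $\mathcal P$ be an open and dense (respectively, residual) subset of $C^\infty(\Lambda\times M,S^2)$. The families $\x$ with $g_1(\x)\in\mathcal P$ and $g_2(\x)\in\mathcal P$ form an open and dense (respectively, residual) subset of $I_\Lambda(M,\R^4)$.
\end{cor}

\begin{proof}
It suffices to show that $g_1^{-1}(\mathcal P)$ is dense when $\mathcal P$ is dense. By Theorem \ref{lifting}, this follows if the families satisfying (1) are dense.

Let $\x$ be any family, and put $\phi_t=g_1(\x_t)$. Take $n>\dim\Lambda+2$ points $p_l\in M$, and cut-off functions $\kappa_l$ with disjoint supports, equal to $1$ near $p_l$. For $q\in(S^3)^n$ near $(1,\dots,1)$, the immersion $\x_t+\sum\kappa_l(q_l-1)\x_t$ has first component $q_l\phi_t(p_l)\bar q_l$ at $p_l$. The equations
\[
\langle a,q_l\phi_t(p_l)\bar q_l\rangle=0,\qquad l=1,\dots,n,
\]
define a submanifold of codimension $n$ in the space $\Lambda\times S^2\times(S^3)^n$ of triples $(t,a,q)$. Its projection to $(S^3)^n$ has measure zero. For $q$ outside this projection, the perturbed family satisfies (1).
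\end{proof}

The stable maps $M\to S^2$ are those that have only folds and cusps, and whose curve of singular values meets itself only in transverse double points of folds. They form an open and dense set (\cite{Wh}, \cite{GG}). Property $(G_3)$ of \cite{DHS}, which includes $(G_1)$ and $(G_2)$, says that both components belong to this set. So the genericity of these properties is the case of Corollary \ref{generic} in which $\Lambda$ is a point and $\mathcal P$ is the set of stable maps.

Theorem \ref{main} shows, in addition, that being a component imposes no restriction on the singularities of a map, either locally or globally.

\begin{cor}\label{all}
Let $i=1$ or $2$.
\begin{enumerate}
\item For each nonconstant smooth map $\phi:M\to S^2$ there are an orientation preserving diffeomorphism $\Theta$ of $S^2$ and an immersion $\x$ with $g_i(\x)=\Theta\circ\phi$.
\item Each stable map $M\to S^2$ is equivalent, by diffeomorphisms of the source and the target, to the component $g_i$ of an immersion with property $(G_3)$.
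\item Each germ of a smooth map $\R^k\times M\to S^2$ along $\{0\}\times E$, with $E$ finite, is the germ of the component $g_i$ of a smooth $k$-parameter family of immersions of $M$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $\Theta$ send four points of $\phi(M)$ to the vertices of a regular tetrahedron, and apply Theorem \ref{main}. For (2), perturb the resulting immersion so that the other component is stable too, which Corollary \ref{generic} allows. By stability, a small perturbation does not change the equivalence class of $g_i$.

For (3), represent the germ by a family $\phi_t:M\to S^2$ such that $\phi_0$ is onto. Theorem \ref{main} gives an immersion $\x_0$ with $g_i(\x_0)=\phi_0$. Apply Theorem \ref{lifting} to the constant family $\x_0$ over the closed unit ball of $\R^k$. For small $\varepsilon$, the family $(\phi_{\varepsilon t})$ belongs to $\mathcal U$.
\end{proof}

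\begin{cor}\label{signs}
Let $M$ be the union of two compact subsurfaces $M^+$ and $M^-$ that meet along their common nonempty boundary $C$. There is an immersion of $M$ into $\R^4$ such that $K+K^N$ is positive in the interior of $M^+$ and negative in the interior of $M^-$, and every point of $C$ is a fold point of $g_1$. The same holds for $K-K^N$ and $g_2$.
\end{cor}

\begin{proof}
By a theorem of Eliashberg \cite{E} (see also \cite{R}), if $2d=\chi(M^+)-\chi(M^-)$, then there is a map $M\to S^2$ of degree $d$ whose singular set is $C$, which has only folds, and which preserves the orientation in the interior of $M^+$. The number $\chi(M^+)-\chi(M^-)=\chi(M)-2\chi(M^-)$ is even, so such a map exists. Now apply Corollary \ref{all}(1).
\end{proof}

Our last example illustrates the case of a great circle. It also shows that immersions cannot be replaced by embeddings in Theorem \ref{main}, even under the condition $\deg\phi=\chi(M)/2$ that embeddings must satisfy by \cite{CS}.

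\medskip

\noindent{\bf Example 1.}
Let $\phi={\bf j}\cos\theta+{\bf k}\sin\theta$, where $\theta:M\to\R/2\pi\mathbb Z$ is smooth. On $\C^2=\C\oplus\C{\bf j}$, the form $\omega_{\ii}$ is the standard symplectic form, and $\omega_{\bf j}+\ii\,\omega_{\bf k}=dz_1\wedge dz_2$. So $g_1(\x)=\phi$ means that $\x$ is Lagrangian with Lagrangian angle $\theta$. By Theorem \ref{main} and Lemma \ref{convex}, the map $\theta$ is the angle of a Lagrangian immersion of $M$ into $\C^2$ if and only if its image is not contained in a closed half-circle.

Now let $M=\R^2/2\pi\mathbb Z^2$ and $\theta(u,v)=c\sin u$ with $c>0$. Then $\deg\phi=0=\chi(M)/2$, and $\phi$ is realized by an immersion exactly when $c>\pi/2$. None of these immersions is an embedding. Indeed, $\theta$ is null-homotopic, whereas an embedded Lagrangian torus in $\C^2$ has nonzero Maslov class (\cite{Po}, \cite{V}).

\begin{thebibliography}{99}

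\bibitem{BW} D. Bleecker and L. Wilson, {\it Stability of Gauss maps}, Illinois J. Math. {\bf 22} (1978), 279--289.

\bibitem{CS} S.-S. Chern and E. Spanier, {\it A theorem on orientable surfaces in four-dimensional space}, Comment. Math. Helv. {\bf 25} (1951), 205--209.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, {\it Compensated compactness and Hardy spaces}, J. Math. Pures Appl. (9) {\bf 72} (1993), 247--286.

\bibitem{DHS} W. Domitrz, L. I. Hern\'andez-Mart\'inez and F. S\'anchez-Bringas, {\it On singularities of the Gauss map components of surfaces in $\R^4$}, arXiv:2207.09630.

\bibitem{E} Ya. M. Eliashberg, {\it On singularities of folding type}, Math. USSR-Izv. {\bf 4} (1970), 1119--1134.

\bibitem{FS} C. Fefferman and E. M. Stein, {\it $H^p$ spaces of several variables}, Acta Math. {\bf 129} (1972), 137--193.

\bibitem{F} W. Fenchel, {\it On the differential geometry of closed space curves}, Bull. Amer. Math. Soc. {\bf 57} (1951), 44--54.

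\bibitem{FLPP} D. Ferus, K. Leschke, F. Pedit and U. Pinkall, {\it Quaternionic holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue estimates and energy estimates of harmonic $2$-tori}, Invent. Math. {\bf 146} (2001), 507--593.

\bibitem{GG} M. Golubitsky and V. Guillemin, {\it Stable mappings and their singularities}, Graduate Texts in Mathematics 14, Springer, 1973.

\bibitem{HO} D. Hoffman and R. Osserman, {\it The Gauss map of surfaces in $\R^3$ and $\R^4$}, Proc. London Math. Soc. (3) {\bf 50} (1985), 27--56.

\bibitem{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. 52, 2012.

\bibitem{PP} F. Pedit and U. Pinkall, {\it Quaternionic analysis on Riemann surfaces and differential geometry}, Doc. Math., Extra Vol. ICM II (1998), 389--400.

\bibitem{P} U. Pinkall, {\it Hopf tori in $S^3$}, Invent. Math. {\bf 81} (1985), 379--386.

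\bibitem{Po} L. Polterovich, {\it The Maslov class of the Lagrange surfaces and Gromov's pseudo-holomorphic curves}, Trans. Amer. Math. Soc. {\bf 325} (1991), 241--248.

\bibitem{R} A. Ryabichev, {\it Eliashberg's $h$-principle and generic maps of surfaces with prescribed singular locus}, arXiv:1810.00205.

\bibitem{V} C. Viterbo, {\it A new obstruction to embedding Lagrangian tori}, Invent. Math. {\bf 100} (1990), 301--320.

\bibitem{We} J. L. Weiner, {\it The Gauss map for surfaces. I. The affine case; II. The Euclidean case}, Trans. Amer. Math. Soc. {\bf 293} (1986), 431--446 and 447--466.

\bibitem{Wh} H. Whitney, {\it On singularities of mappings of Euclidean spaces. I. Mappings of the plane into the plane}, Ann. of Math. (2) {\bf 62} (1955), 374--410.

\end{thebibliography}

\end{document}
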